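\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\sat}{sat}
\newcommand{\FL}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\CL}[1]{\left\lceil #1\right\rceil}
\newcommand{\BP}{\text{Berge-}P}

\title{Exact Saturation Numbers for Berge Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph is Berge-$P_m$-saturated if it has no Berge path on $m$ vertices, but acquires one whenever an edge is added. We determine the minimum number of edges in such a hypergraph on $n$ vertices for all $k\geq3$, all $m\geq 3$ and all large $n$. For $m\geq8$ it is enough that $n\geq3k^2m$, and our formula can fail for $n$ of order $k^2m$. Earlier bounds left an additive gap, excluded $k=5$, and required $m\geq10$ and $n$ exponential in $m$. The value conjectured by English, Graber, Kirkpatrick, Methuku and Sullivan is correct for large $n$, but for every $k\geq 3$ and $m\geq 10$ it is wrong on part of the conjectured range.
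\end{abstract}

\section{Introduction}

A graph is \emph{$F$-saturated} if it contains no copy of $F$ and is edge-maximal with this property. The least size of such a graph on $n$ vertices is the \emph{saturation number} $\sat(n,F)$, introduced by Erd\H os, Hajnal and Moon \cite{EHM}. For the path $P_m$ on $m$ vertices it was found by K\'aszonyi and Tuza \cite{KT}.

\begin{theorem}[K\'aszonyi and Tuza]
Let $m\geq6$. Put $a_m=3\cdot2^{t-1}-2$ if $m=2t$, and $a_m=2^{t+1}-2$ if $m=2t+1$. If $n\geq a_m$, then $\sat(n,P_m)=n-\FL{n/a_m}$.
\end{theorem}

Following Gerbner and Palmer \cite{GP}, a hypergraph is a \emph{Berge-$F$} if its edges can be matched bijectively with those of $F$ so that each hyperedge contains its partner. We write $\sat_k(n,\text{Berge-}F)$ for the least size of an $n$-vertex $k$-uniform hypergraph that is edge-maximal without a Berge-$F$. The study of this function began with English, Graber, Kirkpatrick, Methuku and Sullivan \cite{E}. It was shown to be $O(n)$ for $k\leq5$ in \cite{EGMT}, and recently for every $k$ by Xie \cite{X}. Sharper results are known for stars \cite{AE} and cliques \cite{EKNS,CHX}. For paths, the best bounds we know of are still those of \cite{E}.

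Let $a=a^{(k)}_m$ be the least number of edges in a $k$-uniform Berge-$P_m$-saturated linear tree with at least two edges. Such a tree has $b=(k-1)a+1$ vertices.

\begin{theorem}[{\cite[Theorem 2.3]{E}}]\label{old}
If $k\geq3$, $k\neq5$, $m\geq10$ and $n\geq b+k-2$, then
\[
\frac1{k-1}\left(n-\FL{\frac{n-k+2}{b}}-k+2\right)\leq\sat_k(n,\BP_m)\leq\CL{\frac{n-\FL{n/b}}{k-1}}.
\]
\end{theorem}

Conjecture 2.4 of \cite{E} states that the upper bound is exact whenever $k\geq3$, $m\geq10$ and $n\geq b$. Our main result gives the exact value.

\begin{theorem}\label{main}
Let $k\geq3$ and $m\geq8$, and write $n=(k-1)N+r$ with $1\leq r\leq k-1$. Suppose that
\begin{itemize}
\item[(H1)] $n\geq3k^2m$, or
\item[(H2)] $N\geq(m-4)\max\{2,k-2\}$ and $m\geq15$ (for $k=3$, $m\geq9$ suffices).
\end{itemize}
Then
\[
\sat_k(n,\BP_m)=\CL{\frac{n-\FL{n/b}}{k-1}}-\varepsilon,
\]
where $\varepsilon=1$ if $\FL{n/b}<r$ and at least one of $r\leq k-2$ and $(m-2)\mid N$ holds, and $\varepsilon=0$ otherwise.
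\end{theorem}

The next theorem makes the formula explicit. Its values for $k\neq5$ and $m\geq10$ are due to \cite{E}. We prove all cases together, since we need the same argument again in the presence of isolated vertices.

\begin{theorem}\label{values}
Let $m\geq8$. If $m=6s+i$ with $0\leq i\leq5$, then $a^{(4)}_m=(6+i)2^s-8$. If $m=4s+i$ with $1\leq i\leq4$, then
\[
a^{(3)}_m=(3+i)2^s-5,\qquad
a^{(5)}_m=\begin{cases}(3+i)2^s-5&\text{if $i=1$ or $m=8$,}\\(3+i)2^s-6&\text{otherwise,}\end{cases}
\]
and $a^{(k)}_m=\gamma_i2^{s-1}-6$ for $k\geq6$, where $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(9,10,13,15)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $k\geq3$ and $m\geq10$. The conjectured formula holds for $n\geq\max\{(k-1)b,3k^2m\}$, and it fails for some $n$ with $b\leq n<2b$.
\end{corollary}

Since $a$ is exponential in $m$, for each fixed $k$ and all large $m$ hypothesis (H2) covers the whole range $n\geq b$ of the conjecture, and reaches far below it. Sections \ref{sec2}--\ref{sec5} prove these results. In Section \ref{sec6} we treat $3\leq m\leq7$, and show that the lower bound on $N$ in (H2) has the right order.

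\section{Saturation Numbers for Berge Paths}\label{sec2}

Throughout, hypergraphs are $k$-uniform with $k\geq3$, \emph{saturated} means Berge-$P_m$-saturated, and
\[L=m-2.\]
A \emph{path} of length $\ell\geq0$ is a sequence $v_0e_1v_1\dots e_\ell v_\ell$ of distinct vertices and edges with $v_{i-1},v_i\in e_i$. The $v_i$ are its \emph{core} vertices. Thus $L$ is the greatest length allowed. A \emph{tree} is a hypergraph whose incidence graph is a tree. It is \emph{nontrivial} if it has at least two edges, and its \emph{diameter} is the length of a longest path. A \emph{leaf} is an edge with exactly one vertex of degree at least two, and its other vertices are \emph{tips}. All remaining vertices of degree one are \emph{idle}.

Two vertices form an \emph{active} pair if they start two paths, with no common edge or core vertex, of total length at least $L$. A set containing no active pair is \emph{inert}.

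\begin{observation}\label{obs}
A hypergraph is saturated if and only if it has no path of length $L+1$ and every inert $k$-set is an edge. The first vertex of a path of length $L$ is active with every non-core vertex. In a tree, a tip that starts a path of length $L$ is active with every other vertex.
\end{observation}

For the last assertion, given a core vertex $v_i$, end the path from the tip at a third vertex of $e_i$ and start the second path at $v_i$. Note also that any union of components of a saturated hypergraph is saturated.

\subsection{Counting tree components}

Let $\mu(C)$ be the cycle rank of the incidence graph of a component $C$. Then $(k-1)|E(C)|=|V(C)|-1+\mu(C)$. So if $H$ has $n$ vertices and $\tau$ tree components, including isolated vertices and single edges, then
\begin{equation}\label{count}
(k-1)|E(H)|=n-\tau+\sum_{C:\,\mu(C)\geq1}(\mu(C)-1)\geq n-\tau.
\end{equation}
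The following lemma refines the case analysis in \cite[Theorem 2.1]{E}.

\begin{lemma}\label{comp}
Let $m\geq5$, and let $H$ be saturated with $j$ isolated vertices. Then $j\leq k-1$, and:
\begin{itemize}
\item[(a)] If one component is a single edge, then all other tree components are nontrivial. If also $m\geq6$, then $\tau=1$.
\item[(b)] If $j=k-1$, then every non-isolated vertex starts a path of length $L$, there are no leaves, $\tau=k-1$, and each component with $\mu=1$ has exactly $L$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
Any $k$ isolated vertices would form an inert non-edge.

(a) If the claim fails, a central vertex $x$ of another tree component starts no path longer than $L-2$. Then $x$ and $k-1$ vertices of the single edge form an inert non-edge.

(b) For the first assertion, consider the $k$-set formed by a vertex and the isolated vertices. A path of length $L$ starting at the non-tip vertex of a leaf cannot use that leaf, and so could be extended by it. Hence there are no leaves, and with (a) we get $\tau=k-1$. A leafless component with $\mu=1$ is a cycle. It has a path through all its edges, so it has $L$ edges.
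\end{proof}

\subsection{Proof of the main theorem}

The proof uses the constructions of Section \ref{sec3}, Theorem \ref{values}, and Lemma \ref{iso}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $t=\FL{n/b}$ and $M=\CL{(n-t)/(k-1)}$. Then $M\leq N$ if $t\geq r$, and $M=N+1$ if $t<r$. Note that (H1) also implies $N\geq(m-4)\max\{2,k-2\}$.

Let $H$ be saturated with $j$ isolated vertices. We claim that either $\tau\leq\max\{t,k-2\}$ or $j=\tau=k-1$. For $j=0$ this follows from Lemma \ref{comp}(a) and the definition of $b$. For $1\leq j\leq k-2$ it is Lemma \ref{iso}, and for $j=k-1$ it is Lemma \ref{comp}(b). By \eqref{count}, $|E(H)|\geq\min\{M,N\}$. Suppose that $t<r=k-1$ and $|E(H)|=N$. Then $j=\tau=k-1$ and all other components have $\mu=1$, so $L\mid N$ by Lemma \ref{comp}(b). Thus $|E(H)|\geq M-\varepsilon$ in every case.

For the upper bound, if $t\geq r$, apply Lemma \ref{forest} with the largest $t'\leq t$ congruent to $r$ modulo $k-1$. This gives $M$ edges. If $t<r\leq k-2$, apply Lemma \ref{sun} with $N$ edges and $j=r$. If $t<r=k-1$ and $L\mid N$, apply Lemma \ref{cycles}. In the remaining case, apply Lemma \ref{sun} with $N+1$ edges and $j=0$.
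\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $n\geq(k-1)b$, then $\varepsilon=0$. Next let $N=L\CL{a/L}$ and $n=(k-1)(N+1)$. As $a\geq L$, we have $b\leq n<2b$, so the conjectured value is $N+1$. Lemma \ref{cycles} gives a saturated hypergraph with $N$ edges.
\end{proof}

\section{Constructing the Upper Bound}\label{sec3}

\subsection{Constructing $\mathbf{T^{(k)}_m}$}

For a vertex $v$ and an edge $e\ni v$ of a tree, the edges on paths that begin $v,e$ form an \emph{arm} at $v$. Its \emph{height} is the greatest length of such a path. An arm is \emph{bare} if it consists of one path. For $k\neq5$ the trees below follow those of \cite{E}.

\begin{construction}
Arms of type I and height at most $2$ are bare, as are arms of types II and III and height at most $3$. For larger heights $h$ we proceed recursively.
\begin{itemize}
\item[I.] Take a bare arm of height $2$. At each of two of its tips attach a type I arm of height $h-2$.
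\item[II.] Take a bare arm of height $3$. At each of two of its tips attach a type II arm of height $h-3$.
\item[III.] Take a bare arm of height $2$. At one of its tips attach two type III arms of height $h-2$. If $(k,h)=(5,6)$, instead take a bare arm of height $3$ and attach a bare arm of height $3$ at each of three of its tips.
\end{itemize}
\end{construction}

Let $F(h)$ be the number of edges in the arm of height $h$, of type I if $k=3$, type II if $k=4$, and type III if $k\geq5$.
\[
\begin{array}{c|ccccccccc}
h&1&2&3&4&5&6&7&8&9\\\hline
k=3&1&2&4&6&10&14&22&30&46\\
k=4&1&2&3&5&7&9&13&17&21\\
k=5&1&2&3&6&8&12&18&26&38\\
k\geq6&1&2&3&6&8&14&18&30&38
\end{array}
\]
The function $F$ is strictly increasing. For $k\geq5$ and $h\geq4$, the table and induction give
\begin{equation}\label{Frec}
F(h)=\min\{2+2F(h-2),\ 3+(k-2)F(h-3)\}.
\end{equation}

\begin{construction}\label{T}
For $m\geq8$ define $T^{(k)}_m$ as follows.
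\begin{enumerate}
\item If $k=3$, or if $k=5$ and $m\equiv1\pmod4$, attach type I arms of heights $h_1,h_2,h_2$ at distinct vertices of an edge, where $h_1+h_2=L-1$ and $h_1-h_2\in\{1,2\}$.
\item If $k=4$, do the same with type II arms and $h_1-h_2\in\{2,3\}$.
\item If $(k,m)=(5,12)$, attach type III arms of heights $6,3,3,3$ at distinct vertices of an edge.
\item Otherwise attach type III arms of heights $h_1,h_2,h_2$ at one vertex, where $h_1+h_2=L$. If $k\geq6$ or $m=8$, take $h_1-h_2=0,1,2,1$ for $m\equiv0,1,2,3\pmod4$ respectively. In the remaining cases with $k=5$, take $h_1-h_2\in\{2,3\}$.
\end{enumerate}
\end{construction}

\begin{observation}\label{size}
The number of edges of $T^{(k)}_m$ is the value stated in Theorem \ref{values}.
\end{observation}

For $m\leq18$ the counts are in the table below. For larger $m$, use $F(h+2)=2F(h)+2$ when $k\neq4$ and $h\geq5$, and $F(h+3)=2F(h)+3$ when $k=4$.
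\begin{equation}\label{atable}
\begin{array}{c|ccccccccccc}
m&8&9&10&11&12&13&14&15&16&17&18\\\hline
k=3&9&11&15&19&23&27&35&43&51&59&75\\
k=4&8&10&12&14&16&20&24&28&32&36&40\\
k=5&9&11&14&18&22&27&34&42&50&59&74\\
k\geq6&9&12&14&20&24&30&34&46&54&66&74
\end{array}
\end{equation}

\subsection{The saturation of $\mathbf{T^{(k)}_m}$}

A tree is \emph{balanced} if it has diameter $L$ and each leaf lies on a path of length $L$. A \emph{fork} is a vertex of degree at least three, or an edge with at least three non-idle vertices. In particular, leaves are forks. A \emph{window} is a triple $e_1,e_2,e_3$ of consecutive edges on a longest path. It is \emph{plain} if none of $e_1\cap e_2$, $e_2$ and $e_2\cap e_3$ is a fork.

\begin{lemma}\label{crit}
Let $L\geq 3$ and let $T$ be balanced. If $k=3$, assume that of any two consecutive edges on a longest path, one is a fork. If $k\geq4$, assume that in each plain window, $e_1$ and $e_3$ together have at most $k-1$ idle vertices. Then $T$ is saturated.
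\end{lemma}

\begin{proof}
We show that an inert set $S$ has at most $k-1$ vertices. We work in the incidence tree, where all lengths are doubled, and root it at its center $o$. Deleting the idle vertices leaves a tree whose ends are the tips, all at depth $L$, and whose nodes of degree at least three are the forks. Let $x^*$ be the edge containing $x$ if $x$ is idle, and let $x^*=x$ otherwise.

Suppose that $x,y\in S$, that neither of $x^*,y^*$ is an ancestor of the other, and that $x^*$ is at least as deep as $y^*$. If some branch at $o$ contains neither node, go from $x$ through $o$ down that branch, and go from $y$ down to a tip. These paths are disjoint and have total length at least $2L$, a contradiction. So $x^*$ and $y^*$ lie in different branches at $o$, and there is no third branch. It follows that all nodes $x^*$ with $x\in S$ lie on one longest path $v_0e_1v_1\dots e_Lv_L$.

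Identify $v_i$ with the number $2i$ and $e_i$ with $2i-1$. Give $v_i$ and the idle vertices of $e_i$ the \emph{level} $\lambda=i$. Using the two ends of the path, we see that an idle vertex of $e_i$ is active with $v_{i-1}$, with $v_i$, and with the idle vertices of $e_{i-1}$. Hence:
\begin{itemize}
\item[(R1)] If $S$ contains an idle vertex of level $i$, then $S$ misses $v_i$ and all of level $i-1$.
\end{itemize}
Choose $x,y\in S$ with $x^*$ least and $y^*$ greatest. Reversing the path if necessary, assume $x^*+y^*\geq2L$. Let $p$ be the first fork after $x^*$; if there is none, then $S=\{v_L\}$. If $p<L$, the path from $y$ to $p$ and down a third branch at $p$ has length at least $y^*$, while the path from $x$ to $v_0$ has length at least $x^*$. This is impossible, so $p\geq L$.

Now let $u,w\in S$ with $u^*<p\leq w^*$. The path from $u$ to $v_0$ has length $2\lambda(u)$. The path from $w$ to $p$ and down a third branch has length $(2\lambda(w)-p)+(2L-p)$. Therefore:
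\begin{itemize}
\item[(R2)] If $u,w\in S$ and $u^*<p\leq w^*$, then $\lambda(u)+\lambda(w)<p$.
\end{itemize}
Both rules survive a shift of indices, so we shift to make $p=v_2$ or $p=e_3$.

Let $k=3$. If $x^*\leq e_1$, then $e_2$ is not a fork, so $e_1$ is. This forces $x^*=e_1$, but a fork has no idle vertex when $k=3$. So all levels in $S$ are at least $1$. By (R2), $S$ meets at most two levels, and by (R1) it has at most one vertex in each.

Let $k\geq4$. If $x^*\leq e_0$, then the window $e_0,e_1,e_2$ is plain and $e_2$ has $k-2$ idle vertices. So $e_0$ has at most one idle vertex, is a fork, and equals $x^*$. Thus $S$ has no negative level, and has at most one vertex of level $0$. By (R2), the levels met by $S$ lie within one of
\[
\{0,1,2\},\qquad\{0,2,3\}\ \text{ (if $p=v_2$)},\qquad\{0,1,3\}\text{ or }\{0,3,4\}\ \text{ (if $p=e_3$)}.
\]
If each level holds at most one vertex, then $|S|\leq3\leq k-1$. Otherwise some level $i\geq1$ holds between $2$ and $k-2$ vertices of $S$, all idle, and level $i-1$ is empty. We are done if $S$ has at most one further vertex.

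\textbf{Case 1.} $S$ lies in levels $0,1,2$. If $i=2$, only level $0$ remains. If $i=1$, only $v_2$ remains, by (R1).

\textbf{Case 2.} $p=v_2$ and $S$ meets level $3$. By (R2), $S$ has no idle vertex of level $2$. So $i=3$, and only level $0$ remains.

\textbf{Case 3.} $p=e_3$ and $S$ meets level $3$ or $4$. If $S$ meets level $0$, then $e_1$ is not a fork, and the plain window $e_1,e_2,e_3$ shows that $e_3$ has at most one idle vertex. So $i=4$, and only level $0$ remains. If $S$ misses level $0$, it lies in levels $1$ and $3$. Then either one of these levels holds a single vertex, or $S$ consists of idle vertices of $e_1$ and $e_3$. In the latter case the window is plain and $|S|\leq k-1$ by hypothesis.
\end{proof}

Each $T^{(k)}_m$ is balanced and satisfies the hypothesis. For $k=3$ this is immediate. For $k=5$ with type I arms, both outer edges of a plain window are forks with at most two idle vertices each. In all other cases, one outer edge of a plain window is a fork with at most one idle vertex, and the other has at most $k-2$.

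\subsection{Saturated hypergraphs on $\mathbf{n}$ vertices}

\begin{lemma}\label{forest}
Let $m\geq 8$. If $1\leq t'\leq n/b$ and $t'\equiv n\pmod{k-1}$, there is a saturated hypergraph with $n$ vertices and $(n-t')/(k-1)$ edges.
\end{lemma}

\begin{proof}
Take $t'$ copies of $T^{(k)}_m$, and use up the remaining vertices in new leaves at the non-tip vertex of an existing leaf. Each component satisfies Lemma \ref{crit}. Every vertex starts a path of length at least $L/2$, so vertices in different components form active pairs.
\end{proof}

Let $C$ be a linear cycle with $\ell\geq3$ edges, and call its vertices of degree one \emph{private}. We use two kinds of paths in $C$. Their inner core vertices are not private.
\begin{itemize}
\item[(C1)] Each vertex starts a path through all $\ell$ edges. The two directions give different last edges, and the path may end at any private vertex of its last edge.
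\item[(C2)] If $x,y$ are not private vertices of the same edge, they start two disjoint paths of positive length that together use all $\ell$ edges. Each may end at any private vertex of its last edge other than $x,y$.
\end{itemize}
For (C2), let both paths run in the same direction. If one vertex is private in an edge containing the other, let the non-private vertex leave by its other edge.

\begin{lemma}\label{cycles}
For $L\geq 3$, a disjoint union of linear cycles of length $L$ and $k-1$ isolated vertices is saturated.
\end{lemma}

\begin{proof}
By (C1), each vertex of a cycle is active with all vertices outside it and with all other private vertices in it. By (C2), two non-private vertices of a cycle are active. So an inert set of size at least two consists of isolated vertices.
\end{proof}

\begin{lemma}\label{sun}
Let $m\geq8$, $0\leq j\leq k-2$ and $N\geq(m-4)\max\{2,j\}$. There is a saturated hypergraph with $N$ edges and $(k-1)N+j$ vertices.
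\end{lemma}

\begin{proof}
Take a linear cycle $C$ of length $L-2$. In each of its edges choose $\max\{1,j-1\}$ private vertices, called \emph{ports}. Attach at least one leaf at each port, making $N$ edges in all, and add $j$ isolated vertices. A path uses at most two leaves, so it has length at most $L$.

By (C1), each tip starts a path of length $L$ whose final tip can be varied. So it is active with all other tips and all isolated vertices. Let $g$ be a leaf at a port $w$, and let $y\in V(C)$. By (C1), $y$ starts a path of length $L-1$ that passes through all of $C$ and ends in a leaf attached to an edge not containing $w$. Using $g$ as a second path, we see that $y$ is active with the tips of $g$, and with $w$ if $y\neq w$.

An inert $k$-set has at least two non-isolated vertices, so it contains no tip and no port. The two paths of (C2) can then both be extended by leaves. Hence the non-isolated vertices of the set are private vertices of one edge of $C$. The set therefore has at most $k-2-\max\{1,j-1\}+j\leq k-1$ vertices, a contradiction.
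\end{proof}

\section{Lower Bound on $\mathbf{a^{(k)}_m}$}\label{sec4}

In this section $T$ is a nontrivial saturated tree and $m\geq6$. We follow the plan of \cite{E}: force branching, count the edges in an arm, and examine the center. Lemmas \ref{slack}, \ref{branch}(a,b) and \ref{arm} are versions of lemmas there. The case $k=5$ needs the further information in Lemmas \ref{pair} and \ref{weak}.

For the arm that begins $v,e$, let $\rho$ be the greatest length of a path from $v$ avoiding $e$. Its \emph{capacity} is $c=L-\rho$, so its height $h$ is at most $c$. The arm is \emph{tight} if $h=c$, and \emph{slack} otherwise.

All our branching lemmas use one device. Fix a connected set $W$ of edges. For a vertex $u$ of $W$, let $\theta(u)$ be the greatest length of a path from $u$ using no edge of $W$. Add a non-edge $f$ made of vertices of $W$, and possibly of isolated vertices, for which we put $\theta=0$. In the resulting path of length $L+1$, the edges of $W\cup\{f\}$ form a subpath containing $f$, the \emph{middle}. If it has $q$ edges and ends $u,u'$, then
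\begin{equation}\label{tails}
\theta(u)+\theta(u')+q\geq L+1.
\end{equation}

\subsection{Branching Lemmas}

\begin{lemma}\label{slack}
A slack arm with $h\leq\rho+1$ has at least $2^h-1$ edges. If also $h\geq2$, then $c=h+1$.
\end{lemma}

\begin{proof}
Let $h\geq2$, and let $W=\{e,e'\}$ be the first two edges of a longest path from $v$ in the arm. Here $\theta\leq\rho$ everywhere. By \eqref{tails}, applied to any non-edge in $e\cup e'$, some $u\neq v$ has $\theta(u)\geq c-2\geq h-1$. This forces $u\in e$ and $c=h+1$. So $e$ is followed by two disjoint slack arms of height $h-1$, and induction applies.
\end{proof}

\begin{corollary}\label{short}
If $T$ has diameter less than $L$, it has at least $3\cdot2^q-2$ edges when $L=2q+2$, and at least $3\cdot2^q-3$ edges when $L=2q+1$.
\end{corollary}

\begin{proof}
If the diameter is $2q+1$, a core vertex of the central edge has slack arms of heights $q+1$ and $q$. Lemma \ref{slack} gives $L=2q+2$ and the bound. If the diameter is $2q$, let $W$ be the two central edges of a longest path. Then \eqref{tails} forces $L=2q+1$ and a third arm of height $q$ at the central vertex. Apply Lemma \ref{slack} to the three arms.
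\end{proof}

Now let $P=v_0e_1\dots e_Lv_L$ be a path of length $L$. A \emph{side arm} is an arm at a vertex of some $e_i$ whose first edge is not on $P$. Its capacity is $\min\{i,L-i\}$ if it is at $v_i$, and $\min\{i-1,L-i\}$ if it is at a non-core vertex of $e_i$. Side arms satisfy $h\leq\rho$. Let $\sigma(e)$ be the number of non-core vertices of $e$ that carry side arms.

We relabel a window as $x\,e_1\,y\,e_2\,z\,e_3\,w$, with $\alpha$ edges of $P$ before $x$ and $\beta$ edges after $w$. Its side arms are those at its vertices other than $x,w$.

\begin{lemma}\label{branch}
Let $\alpha,\beta\geq1$, and in (a) and (b) let $\alpha\geq\beta$.
\begin{itemize}
\item[(a)] Let $k=3$, and let $x\,e_1\,y\,e_2\,w$ lie on $P$ with $\alpha$ edges before it and $\beta$ after it. Then some vertex of $(e_1\cup e_2)\setminus\{x,w\}$ carries a side arm of height at least $\beta$.
\item[(b)] Let $k\geq4$, and suppose $T$ together with $j\geq0$ isolated vertices is saturated. Then a window has a side arm of height at least $\beta$ at a vertex of $e_2$, or it has such side arms at $k-3+j$ non-core vertices of $e_1\cup e_3$.
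\item[(c)] Let $k\geq4$. The side arms of a window cannot all be leaves at $y$, nor all be leaves at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ consist of the displayed edges.

(a) Suppose not, and add $f=\{x,y,w\}$. By \eqref{tails}, the middle has ends $x,w$ and uses all three edges. It needs two inner vertices, but only $y$ is available.

(b) Suppose $\theta<\beta$ on $e_2$. Let $X$ be the set of vertices of $(e_1\cup e_3)\setminus e_2$ with $\theta<\beta$. If $|X|+j\geq k$, form $f$ from $X$ and the isolated vertices. Since $\theta\leq\alpha$ everywhere, both ends of the middle have $\theta\geq\beta$, and so lie outside $f\cup e_2$. As the middle contains $f$, one end is in $e_1$ and the other in $e_3$. The latter has $\theta\leq\beta$, so all four edges are used. Then $e_2$ and $f$ are consecutive, although they are disjoint. Hence $|X|\leq k-1-j$. This leaves at least $k-1+j$ vertices with $\theta\geq\beta$, two of which are $x$ and $w$.

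(c) By symmetry, suppose they are all leaves at $y$. Add $f=\{x,y\}\cup(e_3\setminus\{z,w\})$. By \eqref{tails}, the middle uses all four edges and has its ends in $\{x,y,w\}$. It must cross $e_1$ between $x$ and $y$, and $e_2$ between $y$ and $z$. So its ends are $x$ and $w$, and it begins $x\,e_1\,y\,e_2\,z\,e_3$. Its last edge is then $f$, but $w\notin f$.
\end{proof}

\begin{lemma}\label{pair}
Let $u,u'$ be distinct non-core vertices of an edge $e$ of $P$. If $u$ carries a slack side arm of capacity $c$, then another side arm at $u$ or $u'$ has height at least $c-1$.
\end{lemma}

\begin{proof}
Let $g$ be the first edge of the arm. Take $W=\{e,g\}$ and $f=(g\setminus\{u\})\cup\{u'\}$. Here $\theta\leq L-c-1$ everywhere. The middle contains $f$, so one of its ends lies in $g\cup\{u'\}$. By \eqref{tails}, this end has $\theta\geq c-1$. Since $\theta\leq c-2$ on $g\setminus\{u\}$, it is $u$ or $u'$.
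\end{proof}

\begin{corollary}\label{two}
Let $k\geq5$.
\begin{itemize}
\item[(a)] If $\alpha\geq\beta=1$, the side arms of a window have at least two edges in total.
\item[(b)] If $\sigma(e)\geq2$ and the side arms at non-core vertices of $e$ have capacity $c\geq3$, then two of these vertices carry side arms of height at least $2$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Otherwise Lemma \ref{branch}(b,c) leaves only a single leaf at a non-core vertex of $e_2$. It has capacity $2$, contrary to Lemma \ref{pair}.

(b) This is clear unless some non-core vertex carries side arms that are all leaves. In that case Lemma \ref{pair} gives an arm of height at least $2$ at each of the other $k-3$ non-core vertices.
\end{proof}

\subsection{Counting Lemmas}

\begin{lemma}\label{arm}
Let $d=2$ if $k=3$, and $d=3$ otherwise. An arm has at least $F(h)$ edges if $h\leq\rho+1$, or if it is tight and $h\leq\rho+d$. If $k\geq4$, a side arm with $h\geq2$ has at least $F(c)$ edges.
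\end{lemma}

\begin{proof}
We use induction on $h$. We have $F(h)\leq2^h-1$, and $F(h+1)\leq2^h-1$ when $k\geq4$ and $h\geq2$. So Lemma \ref{slack} handles slack arms in both statements.

A tight arm with $h\leq d$ has at least $h=F(h)$ edges. If $h>d$, put the arm on a path of length $L$ and apply Lemma \ref{branch} to its first $d$ edges, with $\alpha=\rho$ and $\beta=h-d$. For $k\leq4$ we get two disjoint arms of height at least $\beta$, and so at least $d+2F(h-d)=F(h)$ edges.

Let $k\geq5$. If $\beta=1$, Corollary \ref{two}(a) gives $6=F(4)$ edges. Let $\beta\geq2$. A side arm at a vertex of $e_2$ has capacity at least $\beta+1$. So the first alternative of Lemma \ref{branch}(b), together with the arm beginning with $e_3$, gives $2+2F(h-2)$ edges. The second gives $3+(k-2)F(h-3)$ edges. Now use \eqref{Frec}.
\end{proof}

For $k\geq5$, an edge with $\sigma=1$ forces extra branching next to it. To measure this, let $\Psi(1)=1$, $\Psi(2)=2$, $\Psi(3)=4$, and for $h\geq4$ let
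\[
\Psi(h)=\begin{cases}2+2\Psi(h-2)&\text{if }k=5,\\ \min\{1+2F(h-1),\,2+3F(h-2)\}&\text{if }k\geq6.\end{cases}
\]
For $k=5$, $\Psi$ is the function $F$ of the case $k=3$. It satisfies $\Psi(h)\leq\min\{1+2F(h-1),2+3F(h-2)\}$ for $h\geq4$, by the table and induction. The edges \emph{beyond} a vertex $y$ of $e$ are those in the arms at $y$ not containing $e$.

\begin{lemma}\label{weak}
Let $k\geq5$, and let $e$ be an edge of $P$ with $\sigma(e)=1$.
\begin{itemize}
\item[(a)] If $P$ has $h$ edges beyond a core vertex $y$ of $e$, and at least $h-2$ on the other side of $e$, then $T$ has at least $\Psi(h)$ edges beyond $y$.
\item[(b)] If the side arms at the non-core vertex of $e$ have capacity $c\geq2$, they have at least $\Psi(c)$ edges in total.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $h$, the cases $h\leq2$ being trivial. Apply Lemma \ref{branch}(b) to the window with $e_1=e$ and $\beta=h-2$. There is a side arm of height at least $\beta$ at a vertex of $e_2$, or there are such arms at $k-4$ non-core vertices of $e_3$. This settles $h=3$.

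For $h\geq4$, the first alternative gives $1+2F(h-1)$ edges by Lemma \ref{arm}. For $k\geq6$, the second gives $2+3F(h-2)$. It remains to treat $k=5$, with a side arm of height $\beta$, necessarily tight, on $e_3$. If $\beta=2$, we have $6=\Psi(4)$ edges. If $\beta\geq3$ and $\sigma(e_3)\geq2$, Corollary \ref{two}(b) and Lemma \ref{arm} give $2+3F(h-2)$ edges. If $\sigma(e_3)=1$, apply induction to $P$ and to a longest path through the side arm. This gives $2+2\Psi(h-2)$ edges.

(b) If one of the arms is tight, apply (a) to a longest path through it. Otherwise apply Lemma \ref{pair} to a highest arm, with $u'$ idle. We get two slack arms of height $c-1$, and so at least $2^c-2\geq\Psi(c)$ edges.
\end{proof}

\subsection{Central Structure and Final Count}

\begin{proof}[Proof of Theorem \ref{values}]
The upper bounds follow from Observation \ref{size} and Lemma \ref{crit}. The bounds in Corollary \ref{short} exceed the claimed values, so assume $T$ has a path $P$ of length $L$. We apply Lemma \ref{branch} at the center of $P$, so that $\alpha\in\{\beta,\beta+1\}$, and count arms by Lemma \ref{arm}.

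\textbf{Case 1.} $k=3$. Here $\beta\geq2$, and we must find $1+F(\alpha+1)+2F(\beta)$ edges. A side arm of height at least $\beta$ at a vertex of $e_2$ gives at least this many. By symmetry, so does one on $e_1$ when $\alpha=\beta$. Otherwise $\alpha=\beta+1$, the side arm is on $e_1$, and
\[
|E(T)|\geq1+2F(\beta+1)+\min\{F(\beta+1),2^\beta-1\}.
\]
For $\beta=2$ this is $12\geq11$. For $\beta\geq3$ it is $1+3F(\beta+1)$, which is at least $3+4F(\beta)$, as required. The last inequality holds because consecutive values of $F+2$ have ratio at least $4/3$.

\textbf{Case 2.} $k\geq4$ and $m=8$. Consider the windows $e_2,e_3,e_4$ and $e_3,e_4,e_5$ of $P=v_0e_1\dots e_6v_6$. Their common side arms are at $v_3$ or at non-core vertices of $e_3,e_4$. If $k=4$ and only one edge is off $P$, it must serve both windows. This contradicts Lemma \ref{branch}(c) or Lemma \ref{pair}.

Let $k\geq5$, and suppose at most two edges are off $P$. By Corollary \ref{two}(a), both lie in common side arms. If a non-core vertex of $e_3$ carries one of them, it carries both, by Lemma \ref{pair} with $u'$ idle. Then $e_3,e_4,e_5$ violates Lemma \ref{branch}(b). The same applies to $e_4$. So all side arms are at $v_3$. They are leaves by Lemma \ref{slack}, contrary to Lemma \ref{branch}(c).

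\textbf{Case 3.} $k=4$ and $m\geq9$. The central window has a side arm of height at least $\beta\geq2$. If it is at a non-core vertex, then
\[
|E(T)|\geq1+F(h_1)+2F(h_2)\quad\text{with }h_1+h_2=L-1,\quad 0\leq h_1-h_2\leq3.
\]
If it is at a core vertex, we get $F(h_1)+2F(h_2)$ with $h_1+h_2=L$ and $0\leq h_1-h_2\leq2$. This is at least one of the preceding expressions, as $F$ is strictly increasing. Finally, $F+3$ takes the values $3,4,5,6,8,10,\dots$ from $h=0$ and doubles every three steps. Checking one period shows that the minimum is attained with $h_1-h_2\in\{2,3\}$, as in Construction \ref{T}.

\textbf{Case 4.} $k\geq5$ and $m\geq9$. We claim that $|E(T)|$ is at least one of the following, where $h_1\geq h_2$.
\[
\begin{array}{llll}
\text{(i)}&F(h_1)+2F(h_2),&h_1+h_2=L,&h_1-h_2\leq2;\\
\text{(ii)}&1+\Psi(h_1)+2\Psi(h_2),&h_1+h_2=L-1,&h_1-h_2\leq2;\\
\text{(iii)}&1+F(h_1)+3F(h_2),&h_1+h_2=L-1,&h_1-h_2\leq1;\\
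\text{(iv)}&1+F(h_1)+\min\{k-2,4\}F(h_2),&h_1+h_2=L-1,&h_1-h_2\in\{2,3\}.
\end{array}
\]
A side arm of height at least $\beta\geq2$ at $y$ or $z$ gives (i). If $\sigma(e_2)=1$, Lemma \ref{weak} gives (ii). If $\sigma(e_2)\geq2$, Corollary \ref{two}(b) gives (iii). The same two statements hold for $e_1$ when $\alpha=\beta+1$.

In all remaining cases, $k-3$ non-core vertices of $e_1\cup e_3$ carry side arms of height at least $\beta$. If they all lie in one edge, we get (iv). Otherwise $\alpha=\beta$ and $\sigma(e_1),\sigma(e_3)\geq1$. If one of these two numbers is $1$, we get (ii). If both are at least $2$ and $\beta\geq3$, Corollary \ref{two}(b) gives $3+6F(\beta)\geq1+F(\beta+2)+4F(\beta)$ edges, and so (iv). If $\beta=2$, we count $7+2(k-3)$ edges directly, which is at least (ii) with $(h_1,h_2)=(4,2)$. This proves the claim.

The least values of the four expressions are as follows.
\[
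\begin{array}{cl|cccccccccc}
&m&9&10&11&12&13&14&15&16&17&18\\\hline
k=5&\text{(i)}&12&14&20&24&28&34&42&50&62&74\\
&\text{(ii)}&11&15&19&23&27&35&43&51&59&75\\
&\text{(iii)}&13&16&25&27&33&37&49&55&73&81\\
&\text{(iv)}&13&15&18&22&31&37&43&51&63&75\\\hline
k\geq6&\text{(i)}&12&14&20&24&30&34&46&54&66&74\\
&\text{(ii)}&12&16&20&26&32&40&49&61&72&90\\
&\text{(iii)}&13&16&25&27&33&39&57&61&73&85\\
&\text{(iv)}&15&17&21&27&39&43&51&63&87&95
\end{array}
\]
No entry is below the corresponding value in \eqref{atable}. For $k=5$ and every $m$, the least value of (ii) is $a^{(3)}_m$ by the inequality at the end of Case 1, and this suffices. For $m\geq15$ we have $h_2\geq5$, and increasing $m$ by $4$ increases both heights by $2$. This takes each of the other expressions from $Y$ to at least $2Y+6$, since $F(h+2)=2F(h)+2$, and $\Psi(h+2)\geq2\Psi(h)+3$ for $k\geq6$. It takes the claimed value from $a$ to at most $2a+6$. Induction completes the proof.
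\end{proof}

\section{Trees and Isolated Vertices}\label{sec5}

An isolated vertex adds one to $\tau$, but it forces every tree component to branch more often. We show that it never pays to have both. In the next two lemmas, $T$ is a nontrivial tree whose union with $j$ isolated vertices is saturated, where $1\leq j\leq k-2$.

\begin{lemma}\label{isobranch}
Let $m\geq5$. Then $T$ is balanced, and:
\begin{itemize}
\item[(a)] Each non-leaf edge has at least $j+1$ non-idle vertices, and has three if $k=3$.
\item[(b)] If $e,e'$ are consecutive non-leaf edges on a longest path, then one of $e$, $e\cap e'$ and $e'$ is a fork.
\end{itemize}
\end{lemma}

\begin{proof}
Let $o$ be an isolated vertex. The tips of a leaf and $o$ contain an active pair. At most one of its two paths has positive length, so a tip starts a path of length $L$. Thus $T$ is balanced.

(a) Take $W=\{e\}$. Then $\theta\leq L-2$, so by \eqref{tails} both ends of the middle are non-idle vertices of $e$. If $f$ consisted of $k-j$ idle vertices of $e$ and $j$ isolated vertices, the middle could not use $f$. If $k=3$ and $e$ has only two non-idle vertices $x,w$, take $f=\{x,w,o\}$. Then the middle has ends $x,w$ and only one edge, contrary to \eqref{tails}.

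(b) Suppose not, and write the two edges as $x\,e\,y\,e'\,w$. Let $W=\{e,e'\}$, and let $f$ consist of $w$, $o$ and the idle vertices of $e$. By \eqref{tails}, the middle runs from $x$ to $w$ and uses all three edges. Its last two edges are $e'$ and $f$, but these meet only in its end $w$.
\end{proof}

Define
\[
U_j=\begin{cases}2(1+j+\dots+j^{q-1})&\text{if }L=2q,\\1+(j+1)(1+j+\dots+j^{q-1})&\text{if }L=2q+1.\end{cases}
\]
Let $A(h)=B(h)=h$ for $h\leq2$, and for $h\geq3$ let
\[
B(h)=\min\{1+2A(h-1),\,2+3A(h-2)\},\qquad A(h)=\min\{B(h),\,2+2B(h-2)\}.
\]
Both are increasing. From $h=1$, $A$ begins $1,2,4,6,12,18,28,42$ and $B$ begins $1,2,5,8,13,20,37,56$. Let $X$ be the least of the following numbers, where $h_1\geq h_2$:
\[
\begin{array}{lll}
A(h_1)+2A(h_2),&h_1+h_2=L,&h_1-h_2\leq1;\\
1+A(h_1)+3A(h_2)\ \text{ and }\ 1+B(h_1)+2B(h_2),&h_1+h_2=L-1,&h_1-h_2\leq2.
\end{array}
\]
The first values are
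\begin{equation}\label{utable}
\begin{array}{c|ccccccccccc}
m&8&9&10&11&12&13&14&15&16&17&18\\\hline
U_2&14&22&30&46&62&94&126&190&254&382&510\\
X&10&13&18&24&30&37&47&61&78&97&126
\end{array}
\end{equation}

\begin{lemma}\label{isocount}
Let $m\geq8$. Then $|E(T)|\geq a'$, where $a'=U_j$ if $j\geq2$, and for $j=1$ we take $a'=U_2$ if $k=3$, $a'=a^{(3)}_m$ if $k=4$, and $a'=X$ if $k\geq5$.
\end{lemma}

\begin{proof}
For $j\geq2$ or $k=3$, count outward from the center using Lemma \ref{isobranch}(a). Since $T$ is balanced, all side arms are tight. So Lemma \ref{isobranch}(b) gives the conclusion of Lemma \ref{branch}(a) for every $k$. The count for $k=3$ in Section \ref{sec4} used only that conclusion and Lemma \ref{slack}, so it applies to $T$. This settles $k=4$.

Let $k\geq5$ and $j=1$. We show by induction on $h$ that an arm with $\rho\geq\max\{1,h-1\}$ has at least $A(h)$ edges, and that Lemma \ref{weak}(a) holds with $B$ in place of $\Psi$. Both are trivial for $h\leq2$.

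For the first statement, apply Lemma \ref{isobranch}(b) to the first two edges $e,e'$ of the arm. A fork at $e$ or $e\cap e'$ gives $1+2A(h-1)$ edges. If $\sigma(e')\geq2$ we get $2+3A(h-2)$, and if $\sigma(e')=1$ we get $2+2B(h-2)$.

For the second, use the window in the proof of Lemma \ref{weak} and apply Lemma \ref{branch}(b) with $j=1$. Either there is a side arm at a vertex of $e_2$, or $\sigma(e_3)\geq k-3\geq2$. These give $1+2A(h-1)$ and $2+3A(h-2)$ edges respectively.

Finally, apply Lemma \ref{isobranch}(b) to two central edges of a longest path. A fork at their common vertex, an edge with $\sigma\geq2$, and an edge with $\sigma=1$ give the three expressions defining $X$.
\end{proof}

\begin{lemma}\label{iso}
Under the hypotheses of Theorem \ref{main}, a saturated hypergraph on $n$ vertices with $j$ isolated vertices, $1\leq j\leq k-2$, has $\tau\leq\max\{\FL{n/b},k-2\}$.
\end{lemma}

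\begin{proof}
Suppose not. By Lemma \ref{comp}(a), $\tau=j+u$, where $u\geq k-1-j$ is the number of nontrivial trees. From $u((k-1)a'+1)+j\leq n<(j+u)b$ we get
\begin{equation}\label{ineq}
u(a'-a)<ja.
\end{equation}
We will use that $U_j/(j+1)$ is increasing in $j$, so that $U_j\geq(j+1)U_2/3$ for $j\geq2$.

\textbf{Case 1.} $m\geq15$, or $k=3$ and $m\geq9$. It suffices to show $(k-1-j)a'\geq(k-1)a$, which contradicts \eqref{ineq}. For $j\geq2$ this follows from $U_2\geq3a$ and $(k-1-j)(j+1)\geq k-1$. For $j=1$ it follows from
\[
U_2\geq2a^{(3)}_m,\qquad2a^{(3)}_m\geq3a^{(4)}_m,\qquad3X\geq4a^{(5)}_m,\qquad4X\geq5a^{(6)}_m.
\]
For $m\leq18$ in the present range, all these inequalities can be read from \eqref{atable} and \eqref{utable}. They persist when $m\geq15$ is increased by $4$. Indeed, $U_2$ becomes $4U_2+6$, $a^{(3)}_m$ at least doubles, $a^{(4)}_m$ at most doubles, and every $a$ becomes at most $2a+6$. Also $X$ becomes at least $2X+8$, because $A(h+2)\geq2A(h)+3$ and $B(h+2)\geq2B(h)+3$ for $h\geq3$, by induction from $h=3,4$.

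\textbf{Case 2.} $m\leq14$ and $n\geq3k^2m$. If $j=1$, then \eqref{ineq} gives $n<ba'/(a'-a)$. The tables show that this bound is at most $3k^2m$ in each case. For $k\geq6$ it is enough to check $k=6$, since $b/k^2$ decreases with $k$. If $j\geq2$, the tables give $U_2\geq3a/2$, so $a'\geq(j+1)a/2$ and $u\leq3$. Then $n<(k+1)b\leq k^2(a+1)\leq3k^2m$. Both conclusions contradict the assumption on $n$.
\end{proof}

\section{Short Paths and Small $\mathbf{n}$}\label{sec6}

For shorter paths, a trivial component can coexist with the smallest trees, and this changes the answer even for large $n$.

\begin{theorem}\label{small}
Let $k\geq3$, and let $n$ be sufficiently large in terms of $k$. Then $\sat_k(n,\BP_3)=\FL{n/k}$ and $\sat_k(n,\BP_4)=\CL{n/k}$. For $5\leq m\leq7$ we have $\sat_k(n,\BP_m)=\CL{(n-g)/(k-1)}$, where
\[
g=\begin{cases}
1+\FL{(n-3)/7}&\text{if }m=5,\ k=3,\\
1+\FL{(n-1)/(3k-2)}&\text{if }m=5,\ k\geq4,\\
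\FL{n/(4k-3)}&\text{if }m=6,\\
\FL{n/(6k-5)}&\text{if }m=7,\ k\leq4,\\
1+\FL{(n-1)/(7k-6)}&\text{if }m=7,\ k\geq5.
\end{cases}
\]
\end{theorem}

\begin{proof}
For $m=3$, the saturated hypergraphs are the maximal matchings. For $m=4$, take $\CL{n/k}$ edges covering all vertices, disjoint except possibly for one pair. A non-edge either meets two components or contains a vertex of degree one from each edge of that pair, so this is saturated. Fewer edges would leave an isolated vertex, which rules out single-edge components. Then $n\leq k-1+(k-\frac12)|E(H)|$, which is impossible for large $n$.

Let $5\leq m\leq7$. For the lower bound it suffices to show $\tau\leq g$. A nontrivial saturated tree has at least $3$ edges if $m=5$. By Corollary \ref{short}, it has at least $4$ if $m=6$. If $m=7$ it has at least $6$, and at least $7$ when $k\geq5$, by Corollary \ref{short}, Lemma \ref{branch} and Corollary \ref{two}(a).

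Suppose there are also $j\geq1$ isolated vertices. By Lemma \ref{isobranch}, these bounds rise to $j+2$ for $m=5$ (to $4$ if $k=3$), to $5$ for $m=6$, and to $7$ for $m=7$ (to $10$ if $j\geq2$). Whenever the bound rises strictly, $\tau\leq g$ for large $n$. It fails to rise only when $j=1$ and either $m=5$, $k\geq4$ or $m=7$, $k\geq5$. Lemma \ref{comp} now gives $\tau\leq g$ in all cases.

For the upper bound we proceed as in Lemma \ref{forest}. We take copies of the tree described below, and one trivial component where indicated. We choose the number of components to be the largest integer at most $g$ that is congruent to $n$ modulo $k-1$, and we fill up by duplicating a leaf of a longest path. In each case, vertices in different nontrivial trees form active pairs.

\textbf{Case 1.} $m=5$. Use the bare path with three edges, which satisfies Lemma \ref{crit}. For $k=3$ add a single edge. Each vertex of the path starts a path of length $2$, so it is active with the vertices of that edge. For $k\geq4$ add an isolated vertex. By Observation \ref{obs} and (R1), an inert set in the path has at most $\max\{2,k-2\}=k-2$ vertices, and tips are active with the isolated vertex. So the result is saturated.

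\textbf{Case 2.} $m=6$. For $k\geq4$, use the bare path with four edges and Lemma \ref{crit}. For $k=3$, use an edge with a leaf at each vertex, and duplicate any leaf. Every non-edge contains a tip $p$ and a vertex $y$ outside the leaf of $p$. There is a path of length $3$ from $p$ and a disjoint path of length $1$ from $y$.

\textbf{Case 3.} $m=7$ and $k\geq4$. For $k=4$, attach bare arms of heights $3,1,1$ at distinct vertices of an edge, and use Lemma \ref{crit}. For $k\geq5$, attach three bare arms of height $2$ at distinct vertices of an edge, and add an isolated vertex. Tips are active with everything, and an inert set lies along one longest path, as in Lemma \ref{crit}. Vertices in different arms are active. By (R1), an inert set in the tree therefore has at most $k-2$ vertices.

\textbf{Case 4.} $m=7$ and $k=3$. Take a bare path $v_0e_1\dots e_5v_5$, and attach a leaf $e'$ at the third vertex of $e_3$. Tips of $e_1$, $e_5$ and their duplicates are active with everything. The idle vertex of $e_2$ is active with $v_1$ and $v_2$ by (R1). It is active with $v_3$ and the idle vertex of $e_4$, using the paths $e_2e_3e'$ and $e_4e_5$. It is active with $v_4$, using $e_2e_1$ and $e_4e_3e'$, and with each vertex of $e'$, using $e_2e_3e_4e_5$ and $e'$. Each vertex of $e'$ is active with $v_1$ by the same two paths, and with $v_2$ by using $e_3e_4e_5$ and $e_2e_1$. Finally, $v_1$ is active with $v_3$, using $e_2e_3e'$ and $e_4e_5$. By symmetry, the only possible inert triple is the edge $e'$.
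\end{proof}

We now show that the bound on $N$ in (H2) cannot be lowered by more than a constant factor. In the next proposition $\FL{n/b}<r=k-2$, so the formula of Theorem \ref{main} would give $N$.

\begin{proposition}\label{sharp}
Let $k\geq5$, $m\geq8$ and $n=(k-1)N+k-2$, where $(m-2)\nmid N$ and $N<(k-3)(m-6)/3$. Then $\sat_k(n,\BP_m)>N$.
\end{proposition}

\begin{proof}
Let $H$ be saturated with at most $N$ edges and $j$ isolated vertices. By \eqref{count}, $\tau\geq k-2$, so no component is a single edge. Suppose there are $u\geq1$ nontrivial trees. Each has at least $\max\{1,j\}(L-2)$ edges, by Theorem \ref{values} and Lemma \ref{isobranch}(a). As $u\max\{1,j\}\geq k-3$, this is too many. Hence $\tau=j\in\{k-2,k-1\}$ and $|E(H)|=N$. Some component $C$ with at least one edge must have a number of edges other than $L$.

If $j=k-1$, then $C$ is leafless and $\mu(C)=2$, by \eqref{count} and Lemma \ref{comp}(b). Delete the vertices of degree one from its incidence graph. What remains is a theta graph, two cycles sharing a node, or two cycles joined by a path. Each of these has a Hamiltonian path and maximum degree less than $k$. So $C$ has a path through all its edges and has $L$ edges, a contradiction.

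Thus $j=k-2$ and $\mu(C)=1$. Let the cycle of $C$ have $\ell$ edges. Call a vertex \emph{dull} if it starts no path of length $L$. Any two dull vertices of $C$ form an active pair, since otherwise they form an inert $k$-set with the isolated vertices. In particular, no edge has two dull vertices of degree one. Some edge has two vertices of degree one, so $C$ has a path of length $L$. Hence $C$ is not just a cycle, and $\ell\leq L-1$.

Call an edge \emph{separating} if the other edges of $C$ are disconnected without it. Its vertices of degree one are dull, so it has at most one. Therefore at least $k-3$ edges are attached to it on the side away from the cycle. It suffices to find $(L-4)/3$ separating edges, since then $|E(C)|>N$. A path of length $L$ contains at least $L-\ell-2$ separating edges off the cycle. We show that among any three consecutive cycle edges $e^-,e,e^+$, one is separating. This gives at least $(\ell-2)/3$ more, which is enough.

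Suppose none is, so each has only two vertices of degree at least two. Let $v\in e^-\cap e$ and $v'\in e\cap e^+$. A path of length $L$ from $v$ cannot be extended backward. So $v$ lies in no edge off the cycle, and the path uses both $e^-$ and $e$. It then runs around the cycle and has length $\ell<L$. Hence $v$ is dull, and likewise $v'$ is dull.

Take disjoint paths from $v$ and $v'$ of total length $L$. One of them uses $e$, since otherwise $e$ joins them. Say the path from $v'$ does. It consists of $e$ alone, so the path $Q$ from $v$ has length $L-1$. If $Q$ avoids $e^+$, then $e^+,e,Q$ is a path of length $L+1$. If $Q$ uses $e^+$, it runs around the cycle and has length $\ell-1<L-1$. Both are impossible.
\end{proof}

\section{Future Work}

We have not determined the saturation number when (H1) and (H2) both fail. This leaves part of the range $n\geq b$ open when $m\leq14$, or when $k$ is large compared with $a^{(k)}_m/m$. Proposition \ref{sharp} shows that in the latter case a different formula is needed. For $m\geq15$, the proof of Theorem \ref{main} reduces the problem there to deciding when a saturated hypergraph with $N$ edges exists on $(k-1)N+r$ vertices. It would be interesting to find the least $N$ from which this always happens, for each $r\leq k-2$.

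\end{document}
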